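# Extremal Kähler metrics on projective bundles of arbitrary rank over a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Calabi's extremal metrics on the projectivization of a direct sum of stable bundles over a compact Riemann surface. When the genus is 0 or 1, we prove that every Kähler class contains an extremal metric, whatever the rank. In any genus we show that the extremal classes form a connected cone, and we locate its boundary by an explicit function of the slopes. We also exhibit Kähler classes without extremal metrics on a Bott threefold and on a toric Fano manifold with $b_2=2$.

## 0. Introduction

Calabi [Ca] constructed an extremal metric in every Kähler class of every Hirzebruch surface. It is natural to ask whether the same holds for all projective bundles over $\mathbb{CP}^1$ and, more generally, which classes on a projective bundle $M=\mathbb P(E)$ over a curve are extremal. By [ACGT2] and [AK], *some* class is extremal if and only if $E$ is a direct sum of stable bundles. Building on [CC] and [He], Jubert [J1] and Jubert–Yin [JY] reduced existence in a *given* class to an inequality for all convex functions on a simplex. The difficulty is to decide when this inequality holds.

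Let $\Sigma$ be a compact Riemann surface of genus $g$. Let $E\to\Sigma$ be a direct sum of stable bundles, of total rank $r\ge2$, and let $M=\mathbb P(E)$ be its bundle of lines. List the slopes of the summands as
$$\mu_1\ge\mu_2\ge\dots\ge\mu_r,$$
each repeated as often as the rank of its summand. Up to scale, the Kähler classes of $M$ are ([Mi])
$$\Omega_t=c_1(\mathcal O(1))+t\,[\text{fibre}],\qquad t>\mu_1 .$$
Put $\delta=\mu_1-\mu_r$ and $D=\sum_i(\mu_1-\mu_i)$, so that $D\geq\delta\geq 0$.

**Theorem 0.1.** *If $g\le1$, then every Kähler class of $M$ contains an extremal metric. The same is true in any genus provided that*
$$2(g-1)\,\delta\le D(D-\delta).\tag{0.1}$$

For example, for a sum of line bundles of degrees $1,2,\dots,r$, condition (0.1) reads $8(g-1)\le r(r-1)(r-2)$. Combining the theorem with [AK] and with Grothendieck's splitting theorem, we obtain a complete answer in low genus.

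**Corollary 0.1.** *Every Kähler class on every projective bundle over $\mathbb{CP}^1$ contains an extremal metric. For an arbitrary vector bundle $E$ over an elliptic curve, all Kähler classes of $\mathbb P(E)$ are extremal if $E$ is a direct sum of stable bundles, and none is extremal otherwise.*

For $g\ge2$, existence can fail already on ruled surfaces ([To], [ACGT1]). To describe the general case, set
$$c_i=t-\mu_i,\qquad V=\sum_{i=1}^rc_i,\qquad \frac1\kappa=\frac1V\sum_{i=1}^r c_i\,\frac{V+c_i}{V+2c_i},$$
and define
$$\Theta(t)=\kappa\,(V+g-1)\left(\frac1{V+2c_1}-\frac1{V+2c_r}\right)\frac{\sqrt{c_r}-\sqrt{c_1}}{\sqrt{c_r}+\sqrt{c_1}}.\tag{0.2}$$

**Theorem 0.2.** *In any genus there is $t_0\in[\mu_1,\infty)$ such that $\Omega_t$ contains an extremal metric if and only if $t>t_0$. Moreover,*
$$\Theta(t)<1\ \Longrightarrow\ t>t_0\ \Longrightarrow\ \Theta(t)<4.\tag{0.3}$$
*If there are at most two distinct slopes, then $t>t_0$ is equivalent to $\Theta(t)<1$.*

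The constants in (0.3) do not depend on the genus, the rank or the slopes. We do not obtain a closed formula for $t_0$ when there are three or more slopes and (0.1) fails.

With two slopes the problem is an ordinary differential equation, and it was solved in [ACGT1]. The last assertion of Theorem 0.2 recovers that case and shows that the constant 1 is sharp. For arbitrary slopes, existence for large $t$ is proved in [ACGT2]. For sums of three line bundles, existence in all classes is due to Legendre [Le] when $g=0$ and to Jubert [J1] when $g=1$. Both use the explicit extremal almost Kähler metrics of [ACGT2], an approach recently pursued further in [J2]. As far as we know, with three or more slopes, existence in all classes had been proved only in small rank, and connectedness of the set of extremal classes was not known in general.

Our last result shows that Theorem 0.1 is special both to the fibre and to the dimension of the base. Let $\mathbb F_k$ denote the $k$-th Hirzebruch surface.

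**Theorem 0.3.** *Each of the following toric manifolds has a Kähler class containing no extremal metric:*

1. *the Bott threefold $\mathbb F_1\times_{\mathbb{CP}^1}\mathbb F_k$, for every $k\ge108$;*
2. *the Fano manifold $\mathbb P(\mathcal O^{\oplus k}\oplus\mathcal O(1-n)\oplus\mathcal O(-n))\to\mathbb{CP}^d$, for suitable $k,n,d$.*

Every Bott manifold has an open set of extremal classes ([BCT]). By (1), this set can be smaller than the Kähler cone, and by Calabi's theorem three is the lowest dimension in which that happens. Toric Fano manifolds with a non-extremal class were found in [HSY]. The point of (2) is that the second Betti number is 2, the smallest possible value.

Our starting point is the argument of Zhou and Zhu [ZZ]. They divide a polytope into cones and integrate by parts along the radial field. This converts the boundary term of Donaldson's functional into the Legendre expression $x\cdot\nabla u-u$, which has a sign. Delcroix and Jubert [DJ] extended the resulting pointwise criterion to fibrations.

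Applied directly to our functional $L$, this argument leaves a term of the wrong sign near the boundary of the Kähler cone (Remark 1.1). It applies perfectly, however, to a companion functional $L_0$. We then compare $L$ with $L_0$ by a second integration by parts, on the cone over the whole simplex. The use of a positive tensor to certify stability goes back to [Do] and [ACGT2], and exponentially weighted integrals over the cone are familiar from Sasakian geometry ([MSY]). The new ingredient is the identity in Proposition 2.1.

Section 1 recalls the existence criterion and estimates $L_0$. Section 2 compares $L$ with $L_0$. Section 3 gives a necessary condition for stability and differentiates $L$ with respect to $t$. Theorems 0.1 and 0.2 are proved in Section 4, and the two parts of Theorem 0.3 in Sections 5 and 6.

## 1. Two linear functionals on the simplex

In this section we state the criterion on which our existence results rest, and we apply the radial identity of [ZZ].

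Let
$$P=\Big\{x\in\mathbb R^r:\ x_i\ge0,\ \sum x_i=1\Big\},\qquad o=\Big(\frac1r,\dots,\frac1r\Big),\qquad p(x)=\sum c_ix_i .$$
Give $P$ the measure $dx=dx_1\cdots dx_{r-1}$, and give each facet $\{x_i=0\}$ the analogous measure $d\sigma$. Define
$$L(u)=\int_{\partial P}pu\,d\sigma+2(1-g)\int_Pu\,dx-\int_PA\,p\,u\,dx,\tag{1.1}$$
where $A$ is the unique affine function for which $L$ vanishes on all affine functions. We write $L_t$ when the dependence on $t$ matters.

The summands of $E$ divide $\{1,\dots,r\}$ into blocks. Let $X_a$ be the sum of the $x_i$ in the $a$-th block, and let $r_a$ be the size of that block. Let $\mathcal C$ be the set of continuous convex functions on $P$ which depend only on the $X_a$. We call $u\in\mathcal C$ *normalized* if $u\ge u(o)=0$. Every $u\in\mathcal C$ becomes normalized after subtracting an affine function.

**Theorem 1.1** ([J1], [JY]). *The class $\Omega_t$ contains an extremal metric if and only if there is $\lambda>0$ such that*
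$$L(u)\ge\lambda\int_Pu\,dx\quad\text{for all normalized }u\in\mathcal C.\tag{1.2}$$

For sums of line bundles, and hence for all bundles over $\mathbb{CP}^1$, this is in [J1]. The preprint [JY] is needed only for summands of higher rank.

In those papers the functional is written on the simplex of the $X_a$. Pushing (1.1) forward gives, up to a constant factor, their weight $v=p\prod X_a^{r_a-1}$ and their interior density
$$\Big(A-\frac{2(1-g)}p-\sum_a\frac{r_a(r_a-1)}{X_a}\Big)v .$$
The $L^1$-norm of the normalized function in (1.2) may be replaced by the equivalent $J$-norm.

Every continuous convex function on $P$ is a uniform limit of convex functions that are smooth up to the boundary. All functionals below are continuous for uniform convergence, so we prove identities and inequalities for smooth $u$ only.

The companion functional is
$$L_0(u)=\int_{\partial P}pu\,d\sigma+2V\int_Pu\,dx-r(r+1)\int_Ppu\,dx.\tag{1.3}$$

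**Lemma 1.1.** *For smooth $u$,*
$$L_0(u)=r\int_Pp\,\big[(x-o)\cdot\nabla u-u\big]dx+V\int_Pu\,dx.\tag{1.4}$$
*Consequently, every continuous convex $u$ satisfies*
$$L_0(u)\ge V\int_P\big(u-u(o)\big)\,dx.\tag{1.5}$$

*Proof.* Each facet is at lattice distance $1/r$ from $o$. As in [ZZ, Lemma 4.1], the divergence theorem on the cones with vertex $o$ gives
$$\int_{\partial P}f\,d\sigma=r\int_P\big[(r-1)f+(x-o)\cdot\nabla f\big]dx.$$
Take $f=pu$ and use $(x-o)\cdot\nabla p=p-V/r$. This gives (1.4).

Convexity implies $(x-o)\cdot\nabla u-u\ge-u(o)$. Since $r\int_Pp\,dx=V\int_Pdx$, we obtain (1.5). ∎

**Remark 1.1.** For $L$ itself, the same computation replaces the coefficient $V$ in (1.4) by
$$(r(r+1)-A)\,p+2(1-g)-V.$$
Suppose that $D>0$ and $t\to\mu_1$. At the first vertex of $P$ this coefficient tends to $2(1-g)-D$, which is negative unless $g=0$ and $D\le2$. So a further argument is required.

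## 2. Integration on the cone over $P$

In this section we express $L_0$ and $L-L_0$ through the Hessian of the homogeneous extension of $u$, and we compare the two expressions.

For $y\in\mathbb R^r_+$ put $|y|=\sum y_i$, $p(y)=\sum c_iy_i$ and
$$U(y)=|y|\,u(y/|y|),\qquad\langle F\rangle=\frac1{r!}\int_{\mathbb R^r_+}F\,e^{-|y|}dy.$$
If $u$ is convex, so is $U$. If $u$ is affine, then $U$ is linear. For $F$ homogeneous of degree $j$ we have
$$\langle F\rangle=\frac{(j+r-1)!}{r!}\int_PF\,dx.\tag{2.1}$$

For $a,b\in\mathbb R^r$ let $\ell_a=\sum a_i(y_i-1)$ and
$$B(a,b)=\Big\langle U\cdot\Big[\ell_a\ell_b-\sum_ia_ib_i(2y_i-1)\Big]\Big\rangle .$$
This symmetric bilinear form depends linearly on $u$ and does not depend on $t$. We write $\mathbf 1=(1,\dots,1)$ and $c=(c_1,\dots,c_r)$.

**Lemma 2.1.** *For smooth $u$,*
$$L_0(u)=\Big\langle p\sum_iy_iU_{ii}\Big\rangle,\qquad B(a,b)=\Big\langle\sum_{i,j}a_ib_j\,y_iy_jU_{ij}\Big\rangle.\tag{2.2}$$
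*In particular, $L_0$ and $B$ vanish when $u$ is affine, and $B(\mathbf 1,b)=0$ for all $u$ and $b$.*

*Proof.* The integrals converge because $U_{ij}=O(|y|^{-1})$. We have
$$\sum_i\partial_i^2\big(y_i\,p\,e^{-|y|}\big)=\big[2V-2(r+1)p+|y|\,p\big]e^{-|y|}.$$
Two integrations by parts in $y_i$ leave the boundary term $\frac1{r!}\int_{y_i=0}pUe^{-|y|}$. After radial integration, these boundary terms add up to $\int_{\partial P}pu\,d\sigma$. By (2.1), the interior terms equal
$$2V\int_Pu\,dx+\big[(r+1)(r+2)-2(r+1)^2\big]\int_Ppu\,dx.$$
The bracket is $-r(r+1)$, which proves the first formula.

For the second formula there are no boundary terms, and
$$\partial_i\partial_j\big(y_iy_je^{-|y|}\big)=\big[(y_i-1)(y_j-1)-\delta_{ij}(2y_i-1)\big]e^{-|y|}.$$
Finally, $B(\mathbf 1,b)=0$ follows from Euler's relation $\sum_iy_iU_{ij}=0$. ∎

From now on we use the notation
$$z_i=\frac1{V+2c_i},\qquad\rho=\kappa(V+g-1),\qquad\Delta=z_1-z_r,\qquad\beta=\frac{\sqrt{c_r}-\sqrt{c_1}}{\sqrt{c_r}+\sqrt{c_1}}.$$
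Thus $\Theta=\rho\Delta\beta$. If all slopes are equal, then $\Theta=0$. Otherwise $\rho>0$. This is clear for $g\ge1$, and for $g=0$ the slopes are integers, so $V>D\ge1$.

**Proposition 2.1.** *For every continuous $u$,*
$$L(u)=L_0(u)+\rho\,B(z,c).\tag{2.3}$$

*Proof.* Put $a_i=c_iz_i$. Since $\ell_c=p-V$,
$$\begin{aligned}\ell_a\ell_c-\sum a_ic_i(2y_i-1)&=p\,\ell_a-\sum a_i(V+2c_i)y_i+\sum a_i(V+c_i)\\&=p\,(\ell_a-1)+\frac V\kappa .\end{aligned}$$
By (2.1), there is an affine function $A'$, independent of $u$, such that
$$B(a,c)=\frac V\kappa\int_Pu\,dx+\int_PA'pu\,dx.$$
On the other hand $a=\frac12\mathbf 1-\frac V2z$, so $B(z,c)=-\frac2VB(a,c)$. The right side of (2.3) therefore equals
$$\int_{\partial P}pu\,d\sigma+\big[2V-2(V+g-1)\big]\int_Pu\,dx-\int_PA''pu\,dx$$
for an affine function $A''$. It vanishes on affine functions by Lemma 2.1. The uniqueness of $A$ in (1.1) gives $A''=A$. ∎

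**Lemma 2.2.** *Let $u$ be convex. Suppose that $|a_i-a_0|\le\alpha\sqrt{c_i}$ for all $i$, with some constants $a_0$ and $\alpha$. Then*
$$|B(a,c)|\le\alpha\,(\sqrt{c_r}-\sqrt{c_1})\,L_0(u).$$

*Proof.* Put $c_0=\sqrt{c_1c_r}$ and $\alpha'=\sqrt{c_r}-\sqrt{c_1}$. The function $(s-c_0)/\sqrt s$ increases from $-\alpha'$ to $\alpha'$ on $[c_1,c_r]$. Hence $|c_i-c_0|\le\alpha'\sqrt{c_i}$.

By the Cauchy–Schwarz inequality, for every $\xi\in\mathbb R^r$,
$$\Big|\sum_i(a_i-a_0)y_i\xi_i\Big|\,\Big|\sum_j(c_j-c_0)y_j\xi_j\Big|\le\alpha\alpha'\,p\sum_iy_i\xi_i^2 .$$
At each point the Hessian of $U$ is a sum of matrices $\xi\xi^T$. The claim follows from (2.2), because $B(a,c)=B(a-a_0\mathbf 1,\,c-c_0\mathbf 1)$. ∎

**Lemma 2.3.** *Put*
$$\alpha=\frac{\Delta}{\sqrt{c_1}+\sqrt{c_r}},\qquad z_0=z_1-\alpha\sqrt{c_1}=z_r+\alpha\sqrt{c_r}.$$
*Then $|z_i-z_0|\le\alpha\sqrt{c_i}$ for all $i$.*

*Proof.* First, $z_i-z_0\le z_1-z_0=\alpha\sqrt{c_1}\le\alpha\sqrt{c_i}$. For the other direction write
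$$\frac{z_0-z_i}{\sqrt{c_i}}=\frac2V\cdot\frac{\sqrt{c_i}}{V+2c_i}-\frac{V^{-1}-z_0}{\sqrt{c_i}}.\tag{2.4}$$
For $i<r$ we have $V\ge c_i+c_r\ge2\sqrt{c_ic_r}$. Therefore
$$\sqrt{c_r}\,(V+2c_i)-\sqrt{c_i}\,(V+2c_r)=(\sqrt{c_r}-\sqrt{c_i})(V-2\sqrt{c_ic_r})\ge0.$$
Also $z_0<V^{-1}$. Hence the right side of (2.4) is largest at $i=r$, where it equals $\alpha$. ∎

Proposition 2.1 and the last two lemmas give the main estimate.

**Proposition 2.2.** *For every continuous convex function $u$ on $P$,*
$$L(u)\ge(1-\Theta)\,L_0(u).$$

## 3. A necessary condition and the variation of the class

In this section we assume that the slopes are not all equal. We first test $L$ on functions of one variable.

Let $I$ be a nonempty proper union of blocks, with complement $J$. Write $c_I,z_I$ for the averages of $c_i,z_i$ over $I$, and similarly for $J$. Set
$$\Theta_I=\rho\,(z_J-z_I)\,\frac{\sqrt{c_I}-\sqrt{c_J}}{\sqrt{c_I}+\sqrt{c_J}}.$$

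**Lemma 3.1.** *If $L\ge0$ on $\mathcal C$, then $\Theta_I\le1$. If (1.2) holds, then $\Theta_I<1$.*

*Proof.* Write $x=\eta x'+(1-\eta)x''$, where $\eta=\sum_{i\in I}x_i$ and $x',x''$ lie in the faces of $P$ spanned by $I$ and $J$. Under the uniform distribution on $P$ these three variables are independent. The points $x',x''$ are uniform, and $\eta$ has density proportional to $\eta^{|I|-1}(1-\eta)^{|J|-1}$.

Take $u=f(\eta)$. On $P$ we have $U_{ij}=f''(\eta)\xi_i\xi_j$, where $\xi_i=1-\eta$ on $I$ and $\xi_i=-\eta$ on $J$. The integrands in (2.2) are homogeneous of degree one. So (2.1) and (2.3) show that $L(u)$ is a fixed positive multiple of
$$\int_0^1f''(\eta)\,\eta^{|I|+1}(1-\eta)^{|J|+1}\Big[\frac{c_I}{1-\eta}+\frac{c_J}\eta-\rho K\Big]d\eta,\tag{3.1}$$
where $-K$ is the mean value of $(z\cdot x'-z\cdot x'')(c\cdot x'-c\cdot x'')$.

The covariance of $z\cdot x'$ and $c\cdot x'$ is
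$$\frac1{|I|(|I|+1)}\sum_{i\in I}(z_i-z_I)(c_i-c_I).$$
It is nonpositive, since $z_i$ is a decreasing function of $c_i$. The same holds for $x''$. Hence $K\ge(z_J-z_I)(c_I-c_J)$.

The bracket in (3.1) attains its minimum at some $\eta_0\in(0,1)$, and this minimum is
$$(\sqrt{c_I}+\sqrt{c_J})^2-\rho K\le(\sqrt{c_I}+\sqrt{c_J})^2(1-\Theta_I).$$
By approximation, (3.1) also holds for $f=|\eta-\eta_0|$. This function is convex and not affine, so both claims follow. ∎

**Proposition 3.1.** *If $L\ge0$ on $\mathcal C$, then $\Theta\le4$. If (1.2) holds, then $\Theta<4$.*

*Proof.* Let $I_+=\{i:c_i=c_r\}$ and $I_-=\{i:c_i=c_1\}$. By Lemma 3.1 it is enough to prove
$$\sqrt\Theta\le\sqrt{\Theta_{I_+}}+\sqrt{\Theta_{I_-}}.\tag{3.2}$$
Let $c'$ and $c''$ be the averages of the $c_i$ outside $I_+$ and outside $I_-$, respectively. Put $m=2\rho z_1z_r$, so that $\Theta=m(\sqrt{c_r}-\sqrt{c_1})^2$.

Since $z_1-z_i\ge2z_1z_r(c_i-c_1)$, we have
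$$\Theta_{I_-}\ge m\,(\sqrt{c''}-\sqrt{c_1})^2.$$
By Jensen's inequality, the average of the $z_i$ outside $I_+$ is at least $1/(V+2c')$. As $c'\le V/r$, we also have
$$\frac1{V+2c'}\ge\frac r{r+2}\,z_1\ge\Big(1-\frac1r\Big)^2z_1.$$
It follows that
$$\Theta_{I_+}\ge\frac{2\rho z_r}{V+2c'}\,(\sqrt{c_r}-\sqrt{c'})^2\ge m\Big(1-\frac1r\Big)^2(\sqrt{c_r}-\sqrt{c'})^2.$$

Finally, $c'\le\frac{V-c_r}{r-1}$ and $c''\ge\frac{V-c_1}{r-1}$. Hence $c''\ge(1-\frac1r)c'+\frac1rc_r$, and by concavity
$$\sqrt{c''}\ge\Big(1-\frac1r\Big)\sqrt{c'}+\frac1r\sqrt{c_r}.$$
Adding the square roots of the two lower bounds now gives (3.2). ∎

The range $1\le\Theta\le4$ left open by Propositions 2.2 and 3.1 is narrow enough for a differential inequality. A dot denotes $d/dt$.

**Proposition 3.2.** *If $1\le\Theta(t)\le4$, there is a number $\theta$ such that*
$$\dot L(u)+\theta L(u)\ge c_r^{-1}L_0(u)$$
*for every continuous convex $u$.*

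*Proof.* We have $\dot c=\mathbf 1$ and $\dot z_i=-(r+2)z_i^2$. With $z_0$ and $\alpha$ as in Lemma 2.3, put
$$z_*=\frac{z_1+z_r}2,\qquad e_i=(z_i-z_0)(z_i-z_*),\qquad\theta=(r+2)(z_0+z_*)-\frac{\dot\rho}\rho .$$
Differentiating (2.3) and using $B(\mathbf 1,\cdot)=0$, we get
$$\dot L+\theta L=\dot L_0+\theta L_0-(r+2)\rho\,B(e,c).\tag{3.3}$$
Since $\dot p=|y|\ge p/c_r$, formula (2.2) gives $\dot L_0\ge L_0/c_r$. By Lemma 2.3, $|e_i|\le\frac\Delta2\alpha\sqrt{c_i}$. So Lemma 2.2 gives $\rho|B(e,c)|\le\frac\Delta2\Theta L_0$. It remains to prove
$$\theta\ge(r+2)\frac\Delta2\,\Theta.\tag{3.4}$$

Write $1/\kappa=\sum\varphi(w_i)$, where $w_i=c_i/V$ and $\varphi(w)=w(1+w)/(1+2w)$. The function $\varphi$ is concave, and $\varphi(w)\ge2w/3$ on $[0,1]$. Hence $\kappa\le3/2$, and
$$\frac d{dt}\frac1\kappa=\frac1V\sum_i\big(\varphi'(w_i)-\varphi'(1/r)\big)(1-rw_i)\ge0.$$
Consequently
$$\frac{\dot\rho}\rho\le\frac r{V+g-1}=\frac{r\kappa\Delta\beta}\Theta\le(r+2)\frac\Delta2\cdot\frac{3\beta}\Theta .$$

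Next, $z_1\le3z_r$ implies $z_*\ge\Delta$, and the definition of $z_0$ gives $z_0=z_*+\beta\Delta/2$. Therefore
$$\theta\ge(r+2)\frac\Delta2\Big(4+\beta-\frac{3\beta}\Theta\Big).$$
The expression $4+\beta-3\beta/\Theta-\Theta$ is concave in $\Theta$. Its values at $\Theta=1$ and $\Theta=4$ are $3-2\beta$ and $\beta/4$. Both are nonnegative because $0\le\beta\le1$. This proves (3.4). ∎

## 4. Proof of Theorems 0.1 and 0.2

We first restate the existence criterion in terms of $L_0$.

**Lemma 4.1.** *The class $\Omega_t$ contains an extremal metric if and only if $L\ge\varepsilon L_0$ on $\mathcal C$ for some $\varepsilon>0$. In particular, it contains one if $\Theta(t)<1$.*

*Proof.* If $L\ge\varepsilon L_0$, then (1.5) gives (1.2) with $\lambda=\varepsilon V$.

Conversely, assume (1.2). The functionals (1.1) and (1.3) have the same boundary term. So for normalized $u$,
$$L_0(u)\le L(u)+C\int_Pu\,dx\le(1+C/\lambda)L(u).$$
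Both functionals vanish on affine functions, so this holds for all $u\in\mathcal C$. The lemma now follows from Theorem 1.1 and Proposition 2.2. ∎

*Proof of Theorem 0.1.* Condition (0.1) is automatic when $g\le1$, so we assume it. If $\delta=0$, then $\Theta=0$ and we are done. Let $\delta>0$. The definitions give
$$\kappa\le\frac{V+2c_r}{V+c_r},\qquad\Delta<\frac{2c_r}{V(V+2c_r)},\qquad\beta<1.$$
Hence
$$\Theta<\frac{2c_r(V+g-1)}{V(V+c_r)}.$$
The right side is at most 1 precisely when
$$2(g-1)\le\frac V{c_r}(V-c_r).\tag{4.1}$$

Now $V=D+rc_1$, $c_r=\delta+c_1$ and $D\le r\delta$. Therefore $V/c_r\ge D/\delta$ and $V-c_r\ge D-\delta\ge0$. So (0.1) implies (4.1) for every $t>\mu_1$, and Lemma 4.1 completes the proof. ∎

*Proof of Theorem 0.2.* If all slopes are equal, take $t_0=\mu_1$. Otherwise consider two subsets of $(\mu_1,\infty)$:
$$\mathcal U=\{t:\ \Omega_t\text{ contains an extremal metric}\},\qquad\mathcal S=\{t:\ L_t\ge0\text{ on }\mathcal C\}.$$
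Then $\mathcal U\subset\mathcal S$, and $\mathcal S$ is relatively closed. Since $\Theta(t)\to0$ as $t\to\infty$, the set $\mathcal U$ is not empty.

Fix $t$, and let $L_0$ denote the companion functional at $t$. In (2.3), the first term is affine in the parameter, and $0\le\dot L_0\le L_0/c_1$ on $\mathcal C$. The second term is $B(\rho z,c)$. Here $\rho z$ is smooth in the parameter, and $c$ changes only by multiples of $\mathbf 1$. By Lemma 2.2, for small $|h|$ we have on $\mathcal C$
$$|L_{t+h}-L_t|\le C|h|\,L_0,\qquad|L_{t+h}-L_t-h\dot L_t|\le Ch^2L_0.\tag{4.2}$$
By (2.2), the companion functionals at any two parameters are comparable. Thus Lemma 4.1 and the first inequality in (4.2) show that $\mathcal U$ is open.

We claim that every $t\in\mathcal S$ has the following two properties.

- (a) We have $t+h\in\mathcal S$ for all small $h>0$.
- (b) If $t-h\in\mathcal S$ for all small $h>0$, then $t\in\mathcal U$.

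If $\Theta(t)<1$, then $t\in\mathcal U$ and both are clear. Otherwise $1\le\Theta(t)\le4$ by Proposition 3.1. Proposition 3.2 and (4.2) then give, for small $h>0$,
$$L_{t+h}\ge(1-\theta h)L_t+\frac h{2c_r}L_0,\qquad L_{t-h}\le(1+\theta h)L_t-\frac h{2c_r}L_0.$$
The first inequality proves (a). The second, with Lemma 4.1, proves (b).

Let $t_0=\inf\mathcal S$. Closedness and (a) imply $(t_0,\infty)\subset\mathcal S$. Then (b) implies $(t_0,\infty)\subset\mathcal U$. As $\mathcal U$ is an open subset of $\mathcal S$, we conclude that $\mathcal U=(t_0,\infty)$.

The implications (0.3) follow from Lemma 4.1 and Proposition 3.1. If there are exactly two slopes, then $\Theta=\Theta_{I_+}$, and the last assertion follows from Lemma 3.1. ∎

## 5. A non-extremal class on $\mathbb F_1\times_{\mathbb{CP}^1}\mathbb F_k$

In this section and the next we use the following necessary condition ([Do], [ZZ]). Let $Q$ be the Delzant polytope of a Kähler class on a toric manifold, and let $d\sigma$ be its lattice boundary measure. Put
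$$L_Q(u)=\int_{\partial Q}u\,d\sigma-\int_QAu,$$
with the affine function $A$ chosen so that $L_Q$ vanishes on affine functions. If the class contains an extremal metric, then $L_Q(u)\ge0$ for every continuous convex $u$.

*Proof of Theorem 0.3 (1).* For $\varepsilon>0$, the polytope
$$Q=\{0\le x_1\le1,\quad0\le x_2\le k,\quad0\le x_3\le\varepsilon+kx_1+x_2\}$$
defines a Kähler class on $\mathbb F_1\times_{\mathbb{CP}^1}\mathbb F_k$. The lattice symmetry $x_3\mapsto\varepsilon+kx_1+x_2-x_3$ shows that $A$ does not depend on $x_3$. For a fixed function $u(x_1,x_2)$, the number $L_Q(u)$ is continuous in $\varepsilon\ge0$. So it suffices to make it negative at $\varepsilon=0$.

Put $x=x_1$, $y=x_2/k$ and $q=x+y$. On the unit square,
$$k^{-2}L_Q(u)=\int_{x=0,1}qu\,dy+\frac1k\int_{y=0,1}qu\,dx+\iint\Big(\frac2k-Aq\Big)u\,dx\,dy.$$
Write $A=A_0+A_1(x-\frac12)+A_2(y-\frac12)$. Testing on $1$, $x-\frac12$ and $y-\frac12$ gives
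$$A_0+\frac{A_1+A_2}{12}=2+\frac4k,\qquad A_0+A_1=6+\frac2k,\qquad A_0+A_2=2+\frac6k.$$
Hence $A_2=\frac25+\frac2k$.

For $u=f(y)$ we obtain
$$k^{-2}L_Q(u)=\frac{f(0)+3f(1)}{2k}+\int_0^1Rf\,dy,$$
where $R$ is a quadratic polynomial with leading coefficient $-A_2$. Define $F$ by $F''=R$, $F(0)=0$ and $F'(0)=\frac1{2k}$. Since the functional vanishes on affine $f$, we have $F(1)=0$ and $F'(1)=-\frac3{2k}$. Therefore
$$k^{-2}L_Q(u)=\int_0^1Ff''dy,\qquad F=y(1-y)\Big[\frac{1+2y}{2k}-\frac{A_2}{12}\,y(1-y)\Big].$$
For $f=\max(y-\frac13,0)$ this equals
$$F\Big(\frac13\Big)=\frac1{243}\Big(\frac{43}k-\frac25\Big),$$
which is negative for $k\ge108$. ∎

## 6. A non-extremal class on a projective bundle over $\mathbb{CP}^d$

In this section we first construct an unstable exponential weight on a simplex. We then approximate it by the weights of projective bundles over $\mathbb{CP}^d$.

For $S>0$ and integers $k,n\ge2$, let
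$$P_S=\Big\{x\in\mathbb R_+^{k+2}:\ \sum x_i=S\Big\},\qquad\xi=(n-1)x_1+nx_2,$$
and
$$L_\infty(u)=\int_{\partial P_S}ue^\xi d\sigma-\int_{P_S}Aue^\xi dx.$$
As before, $A$ is affine and is chosen so that $L_\infty$ vanishes on affine functions.

**Lemma 6.1.** *There are $S,k,n$ for which $L_\infty(x_1^2)<0$.*

*Proof.* Fix $\tau_0>0$ and a positive integer $T_0$, both to be chosen later. Take $S=T_0+\tau_0$ and $k=nT_0$. Write $x=x_1$, $\tau=x_1+x_2$ and $T=S-\tau$. By symmetry, $A$ depends only on $(x,\tau)$.

Up to a constant factor, the measure $e^\xi dx$ on $P_S$ pushes forward to
$$e^{-x}\gamma(T)\,dx\,dT\quad\text{on }0\le x\le\tau\le S,\qquad\gamma(T)=\frac{n^kT^{k-1}e^{-nT}}{(k-1)!}.$$
The probability density $\gamma$ has mean $T_0$ and variance $T_0/n$. It satisfies
$$(T\gamma)'=n(T_0-T)\gamma,\qquad(T\gamma)''=\Big[\frac{k(k-1)}T-2kn+n^2T\Big]\gamma.\tag{6.1}$$

Choose $u=x^2-ax-b-\nu(\tau-\tau_0)$ orthogonal to $1,x,\tau$ for this measure, and put
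$$\Phi(\tau)=\int_0^\tau ue^{-x}dx,\qquad\Psi(\tau)=\int_0^\tau xue^{-x}dx.$$
By (6.1) and one integration by parts, the orthogonality conditions are
$$\int_0^S\Phi\,\gamma\,dT=\int_0^S\Psi\,\gamma\,dT=\int_0^S\Phi'\,T\gamma\,dT=0.$$
As $n\to\infty$, this linear system for $(a,b,\nu)$ converges to
$$\Phi(\tau_0)=\Psi(\tau_0)=\Phi'(\tau_0)=0.$$

The limit system is nonsingular. Its first two equations say that $q(x)=x^2-ax-b$ is the monic quadratic orthogonal to $1$ and $x$ for the weight $e^{-x}$ on $[0,\tau_0]$. The third says that $\nu=q(\tau_0)/(e^{\tau_0}-1)$. Hence $(a,b,\nu)$ converges to this solution, which does not depend on $T_0$. For this solution,
$$\Phi''(\tau_0)=e^{-\tau_0}\big(q'(\tau_0)-q(\tau_0)-2\nu\big).\tag{6.2}$$
As $\tau_0\to\infty$, the coefficients of $q$ tend to those of the Laguerre polynomial $x^2-4x+2$. So we may fix $\tau_0$ such that (6.2) is negative.

By orthogonality, only the boundary contributes to $L_\infty(x_1^2)=L_\infty(u)$. Up to the same positive factor as before, its contribution is
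$$\int_0^S\Big[u(0,\tau)+e^{-\tau}u(\tau,\tau)+\frac{k(k-1)}T\,\Phi(\tau)\Big]\gamma\,dT.\tag{6.3}$$
The last term comes from the $k$ facets $x_i=0$ with $i\ge3$. By orthogonality and (6.1), it equals
$$\int_0^S\Phi\cdot(T\gamma)''dT=\Phi'(0)\,S\gamma(S)+\int_0^S\Phi''\,T\gamma\,dT.$$
Since $S>T_0$, Stirling's formula gives $\gamma(S)\to0$. Thus, as $n\to\infty$, (6.3) converges to
$$q(0)+e^{-\tau_0}q(\tau_0)+T_0\,\Phi''(\tau_0).$$
Choose $T_0$ so large that this number is negative, and then choose $n$ large. ∎

*Proof of Theorem 0.3 (2).* Fix $S,k,n$ as in Lemma 6.1. The polytope
$$Q=\Big\{(x,w)\in P_S\times\mathbb R_+^d:\ \sum w_j\le d+\xi(x)\Big\}$$
defines a Kähler class on $\mathbb P(\mathcal O^{\oplus k}\oplus\mathcal O(1-n)\oplus\mathcal O(-n))\to\mathbb{CP}^d$. This manifold is Fano when $d\ge2n-1$.

The lattice symmetries permuting the $d+1$ facets of the $w$-simplex show that the affine function $A$ of $Q$ is independent of $w$. Put $v_d=(1+\xi/d)^d$. For $u=u(x)$,
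$$\frac{d!}{d^d}\,L_Q(u)=\int_{\partial P_S}uv_d\,d\sigma+\int_{P_S}\Big(\frac{d(d+1)}{d+\xi}-A\Big)uv_d\,dx.$$
As $d\to\infty$, $v_d$ converges uniformly to $e^\xi$. The function $d(d+1)/(d+\xi)$ differs from an affine function by $O(1/d)$, and this affine part can be absorbed into $A$. The linear system determining the resulting affine function converges to the nonsingular system for $L_\infty$. Therefore
$$\frac{d!}{d^d}\,L_Q(x_1^2)\longrightarrow L_\infty(x_1^2)<0.$$
For all large $d$, the class defined by $Q$ contains no extremal metric. ∎
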